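\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\set}[2]{\{#1\mid #2\}}

\title{A short proof of the $Q$-theorem for inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the structure theorem of O'Carroll, and of Elliott, Levine and Mitchell, which rebuilds an inverse semigroup from an action of its maximum $E$-disjunctive image on a poset. Our poset consists of translates of principal left ideals, ordered by inclusion, and the action comes from the Vagner--Preston representation. No partial action has to be constructed or extended. The proof works for every idempotent-pure congruence.
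\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a structure theorem that holds for all inverse semigroups. A semigroup $S$ is \textit{inverse} if each $s\in S$ has exactly one $s^{-1}\in S$ with $ss^{-1}s=s$ and $s^{-1}ss^{-1}=s^{-1}$. Its idempotents then form a semilattice $E(S)$. A congruence on $S$ is \textit{idempotent-pure} if $E(S)$ is a union of its classes, and $S$ is \textit{$E$-disjunctive} if equality is the only such congruence. The quotient of $S$ by its largest idempotent-pure congruence is called the \textit{maximum $E$-disjunctive image} of $S$. The $Q$-theorem of Elliott, Levine and Mitchell~\cite{ELM} recovers $S$ from an action of this quotient $T$ on a poset $\X$ that contains $E(S)$ as an order ideal.

The case where $T$ is a group is McAlister's $P$-theorem~\cite{McAlister} of 1974. It has been reproved many times; see, for example, \cite{KL,Munn,Schein,Steinberg}. O'Carroll~\cite{OC75,OC77} extended it to arbitrary idempotent-pure congruences, and the result was found again independently in~\cite{ELM}. Khrypchenko~\cite{Kh} gave an easy proof of a weaker statement, in which $\X$ is absent and $T$ has only a partial action on $E(S)$. That approach was taken further by Dokuchaev, Khrypchenko and Kudryavtseva~\cite{DKK}.

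The difficulty in the full theorem is to produce $\X$. In~\cite{ELM}, conjugation in $S$ is first shown to induce a ``preaction'' of $T$ on $E(S)$, and then every preaction is shown to extend to an action. For this one defines a relation on a set of pairs, proves that it is a preorder preserved by $T$, passes to the quotient poset, and proves that $E(S)$ embeds there as an order ideal. The passage from partial actions to posets in~\cite{Kh} requires an order-preserving partial action, a globalisation theorem of Gould and Hollings~\cite{GH}, and a separate construction of the order.

We avoid these steps by starting with an action that $T$ already has. It acts on $E(S)\times T$ by right multiplication in the second coordinate, and hence on the subsets of this set. The usual map $s\mapsto(ss^{-1},\bar s)$, where $\bar s$ is the image of $s$ in $T$, places $S$ inside $E(S)\times T$. We take $\X$ to be the set of translates of the principal left ideals of $S$, ordered by inclusion. The proof then rests on one observation (Lemma~\ref{lem:key}): \emph{a translate of a principal left ideal that stays inside $S$ is again a principal left ideal.}

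The idea of realising $\X$ by translates of concrete objects comes from the group case, for which we claim no novelty. Steinberg~\cite{Steinberg} uses Sch\"utzenberger graphs, and Schein's proof~\cite{Schein}, as we recall it, uses subsets of the product of $E(S)$ with the group. Our point is that the idea gives the general theorem once the regular representation of the group is replaced by the Vagner--Preston representation. We have not consulted the original papers \cite{OC75,OC77,Schein}, and we quote O'Carroll's formulation from~\cite{Kh}.

Section~\ref{sec:basic} collects the standard material that we use. In Section~\ref{sec:Q} we state and prove the $Q$-theorem (Theorem~\ref{thm:Q}). We also prove the easier opposite direction, that the construction yields an inverse semigroup (Theorem~\ref{thm:construction}), for which one hypothesis in~\cite{ELM} needs correcting. Section~\ref{sec:count} is independent of Section~\ref{sec:Q}, and shortens the proof of the bound in~\cite{ELM} on the size of an $E$-disjunctive inverse semigroup. No result of~\cite{ELM} is used.

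\section{Basic properties}\label{sec:basic}

In this section we fix notation and recall two actions and one well-known lemma. We use the elementary properties of inverse semigroups and their natural partial order from~\cite[Chapter 5]{Howie}. In particular, for $s\in S$ and $e,f\in E(S)$,
\[
Ss=Ss^{-1}s,\qquad Se\cap Sf=Sef,\qquad Se\subseteq Sf\iff e\leq f.
\]
The symmetric inverse monoid of partial bijections of a set $\Omega$, composed from left to right, is denoted by $I_\Omega$.

\begin{dfn}[\textbf{Action}]
An \textit{action} of an inverse semigroup $T$ on a set $\Omega$ is a homomorphism $T\to I_\Omega$. We write $x\cdot t$ for the image of $x$ under $t$, and $\dom t$ for the set of those $x$ for which it is defined. In an action on a poset, each $t$ is also required to be an order isomorphism from its domain to its image.
\end{dfn}

\begin{ex}\label{ex:VP}
Every inverse semigroup $T$ acts on itself, with $\dom t=Tt^{-1}$ and $u\cdot t=ut$. This is the Vagner--Preston representation~\cite[Theorem 5.1.7]{Howie}.
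\end{ex}

\begin{ex}\label{ex:subsets}
If $T$ acts on $\Omega$, then $T$ acts on the poset of subsets of $\Omega$: the set $A\cdot t=\set{x\cdot t}{x\in A}$ is defined precisely when $x\cdot t$ is defined for \emph{every} $x\in A$. Indeed, $(A\cdot t)\cdot u$ and $A\cdot tu$ are defined for the same sets $A$ and are equal, while $t$ and $t^{-1}$ give mutually inverse maps that preserve inclusion. The domains of this action are order ideals, that is, they are closed downwards.
\end{ex}

\begin{dfn}[\textbf{Syntactic congruence}]\label{dfn:syn}
The \textit{syntactic congruence} on $S$ relates $s$ and $s'$ when, for all $a,b\in S^1$, we have $asb\in E(S)$ if and only if $as'b\in E(S)$.
\end{dfn}

Taking $a=b=1$ shows that this congruence is idempotent-pure. It contains every idempotent-pure congruence, since a congruence that relates $s$ to $s'$ also relates $asb$ to $as'b$. Its quotient is therefore the maximum $E$-disjunctive image of $S$.

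Idempotent-purity enters the proof of the $Q$-theorem only through the following standard lemma.

\begin{lem}\label{lem:inj}
Let $\rho$ be an idempotent-pure congruence on an inverse semigroup $S$. If $aa^{-1}=bb^{-1}$ and $(a,b)\in\rho$, then $a=b$.
\end{lem}

\begin{proof}
Since $(a^{-1}a,a^{-1}b)\in\rho$, the element $a^{-1}b$ is idempotent. Hence $b=bb^{-1}b=a(a^{-1}b)\leq a$. By symmetry, $a\leq b$.
\end{proof}

\section{The $Q$-theorem}\label{sec:Q}

In this section we describe the construction of~\cite{ELM} and show that it produces every inverse semigroup.

\begin{dfn}[\textbf{$Q$-semigroup}]\label{dfn:Q}
Let an inverse semigroup $T$ act on a poset $\X$, and let $\Y$ be an order ideal and meet subsemilattice of $\X$. Put $D(t)=\Y\cap\dom t$, and assume that:
\begin{enumerate}
\item[(Q1)] $\dom t$ is an order ideal of $\X$ for each $t\in T$;
\item[(Q2)] for each $y\in\Y$, among the sets $D(t)$ containing $y$ there is a least one, denoted $\delta(y)$;
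\item[(Q3)] for each $x\in\X$, some $t\in T$ satisfies $x\cdot t\in\Y$.
\end{enumerate}
Then
\[
Q(T,\Y,\X)=\set{(y,t)\in\Y\times T}{D(t)=\delta(y),\ y\cdot t\in\Y},
\]
with the product
\begin{equation}\label{eq:product}
(y,t)(z,u)=\bigl(((y\cdot t)\wedge z)\cdot t^{-1},\ tu\bigr).
\end{equation}
\end{dfn}

The condition $D(t)=\delta(y)$ is printed as $\dom(t)=\delta(y)$ in~\cite{ELM}. The proof there takes this domain within $\Y$, as we do.

The triples that we construct satisfy a stronger form of (Q2), which is a version of O'Carroll's strictness condition:
\begin{enumerate}
\item[(Q2$^+$)] there is a surjective semilattice homomorphism $\eps\colon\Y\to E(T)$ such that, for all $t\in T$,
\[
D(t)=\set{y\in\Y}{\eps(y)\leq tt^{-1}}.
\]
\end{enumerate}

\begin{lem}\label{lem:strict}
If \textup{(Q2$^+$)} holds, then so does \textup{(Q2)}, and $D(t)=\delta(y)$ if and only if $tt^{-1}=\eps(y)$.
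\end{lem}

\begin{proof}
As $\eps$ is surjective, $D(t)\subseteq D(u)$ if and only if $tt^{-1}\leq uu^{-1}$. Thus $y\in D(t)$ if and only if $D(\eps(y))\subseteq D(t)$. So $\delta(y)=D(\eps(y))$, and this equals $D(t)$ exactly when $\eps(y)=tt^{-1}$.
\end{proof}

We prove the next two theorems in Sections~\ref{sub:construction} and~\ref{sub:proof}. Neither proof depends on the other.

\begin{theorem}\label{thm:construction}
If $(T,\Y,\X)$ is as in Definition~\ref{dfn:Q} and satisfies \textup{(Q2$^+$)}, then $Q(T,\Y,\X)$ is an inverse semigroup.
\end{theorem}

\begin{theorem}[The $Q$-theorem]\label{thm:Q}
Let $S$ be an inverse semigroup, let $\rho$ be an idempotent-pure congruence on $S$, and let $T=S/\rho$. Then there is a triple $(T,\Y,\X)$ as in Definition~\ref{dfn:Q}, which also satisfies \textup{(Q2$^+$)}, such that $\Y\cong E(S)$ and
\[
S\cong Q(T,\Y,\X).
\]
In particular, $T$ may be taken to be the maximum $E$-disjunctive image of $S$.
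\end{theorem}

In the arXiv version of~\cite{ELM}, Theorem~\ref{thm:construction} is stated under (Q1)--(Q3) alone, together with a remark that $\delta$ preserves meets. Part (a) of the next example shows that (Q1)--(Q3) do not suffice, and part (b) shows that adding the remark as a hypothesis does not suffice either.

\begin{ex}
(a) Let $\X=\Y=\{0,a,b\}$ with $a\wedge b=0$, and let $T$ consist of the identity map $1$ on $\X$ and the identity map on $\{0\}$. Then (Q1)--(Q3) hold, with $\delta(a)=\delta(b)=\Y$ and $\delta(0)=\{0\}$. The pairs $(a,1)$ and $(b,1)$ belong to $Q(T,\Y,\X)$, but their product $(0,1)$ does not.

(b) Let $\X$ be the union of two chains $0<a<b$ and $0<a'<b'$ meeting in $0$, let $\Y=\X\setminus\{b\}$, and let $T$ consist of all isomorphisms between principal order ideals of $\X$. Then (Q1)--(Q3) hold, and $\delta(y)=\set{x}{x\leq y}$, so $\delta$ preserves meets. If $t\in T$ maps the first chain onto the second, then $(a,t)\in Q(T,\Y,\X)$. An inverse of this pair would have the form $(y,t^{-1})$ with $\delta(y)=D(t^{-1})$. This forces $y=b'$, but $b'\cdot t^{-1}=b\notin\Y$.
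\end{ex}

\subsection{The construction yields inverse semigroups}\label{sub:construction}

This direction is due to O'Carroll, and we include it so that the characterisation is complete. The calculation with $\eps$ is his, as presented in~\cite{Kh}.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $L=\set{(y,t)\in\Y\times T}{y\in\dom t,\ y\cdot t\in\Y}$. For $(y,t)\in L$, let $t_y$ be the restriction of $t$ to $y\down=\set{x\in\X}{x\leq y}$. By (Q1) for $t$ and $t^{-1}$, this is a bijection $y\down\to(y\cdot t)\down$. Its inverse is the map associated with $(y\cdot t,t^{-1})\in L$.

Given also $(z,u)\in L$, put $m=(y\cdot t)\wedge z$ and $w=m\cdot t^{-1}$. Then $w\leq y$ and $w\cdot tu=m\cdot u\leq z\cdot u$, so $(w,tu)\in L$. The composite $t_yu_z$ has domain $(m\down)\cdot t^{-1}=w\down$, so it equals $(tu)_w$. Hence the injection $(y,t)\mapsto(t_y,t)$ identifies $L$, under the product~\eqref{eq:product}, with an inverse subsemigroup of $I_{\X}\times T$.

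By Lemma~\ref{lem:strict}, it remains to show that the pairs $(y,t)\in L$ with $\eps(y)=tt^{-1}$ are closed under inverses and products. For any $(y,t)\in L$, the point $y\cdot t$ lies in the domain of $t^{-1}\eps(y)t$, so $\eps(y\cdot t)\leq t^{-1}\eps(y)t$. Applied to $(y\cdot t,t^{-1})$, this gives $\eps(y)\leq t\eps(y\cdot t)t^{-1}$, and so $t^{-1}\eps(y)t\leq\eps(y\cdot t)$. Thus $\eps(y\cdot t)=t^{-1}\eps(y)t$. If now $\eps(y)=tt^{-1}$ and $\eps(z)=uu^{-1}$, then
\[
\eps(y\cdot t)=t^{-1}t\quad\text{and}\quad
\eps(w)=t\eps(m)t^{-1}=t(t^{-1}t)(uu^{-1})t^{-1}=(tu)(tu)^{-1}.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:Q}}\label{sub:proof}

Fix $S$, $\rho$ and $T=S/\rho$ as in the theorem. Write $E=E(S)$, and write $\bar s$ for the $\rho$-class of $s$. By Example~\ref{ex:VP}, $T$ acts on $\Omega=E\times T$ by
\[
(e,u)\cdot t=(e,ut),\qquad\text{defined when }u\in Tt^{-1}.
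\]
By Example~\ref{ex:subsets}, it also acts on the poset of subsets of $\Omega$.

Lemma~\ref{lem:inj} allows us to \emph{regard $S$ as a subset of $\Omega$, identifying $s$ with $(ss^{-1},\bar s)$}. Juxtaposition still denotes multiplication in $S$ or in $T$, and a dot denotes the action. If $a\in Ss^{-1}$, then $\bar a\in T\bar s^{-1}$ and $(as)(as)^{-1}=aa^{-1}$. Therefore
\begin{equation}\label{eq:extends}
a\cdot\bar s=as\qquad\text{for all }s\in S\text{ and }a\in Ss^{-1}.
\end{equation}
For $e\in E$, the second coordinates of the points of $Se$ form the set $T\bar e$. Since $Tt^{-1}=Ttt^{-1}$, it follows that
\begin{equation}\label{eq:domain}
Se\cdot t\text{ is defined}\iff\bar e\leq tt^{-1}.
\end{equation}
We define two families of subsets of $\Omega$, both ordered by inclusion:
\[
\Y=\set{Se}{e\in E}=\set{Ss}{s\in S},\qquad
\X=\set{Se\cdot t}{e\in E,\ t\in T,\ \bar e\leq tt^{-1}}.
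\]

\begin{lem}\label{lem:key}
Let $e\in E$ and $t\in T$. If $Se\cdot t$ is defined and contained in $S$, then $Se\cdot t=Ss$ for some $s\in S$ with $ss^{-1}=e$ and $\bar s=\bar et$.
\end{lem}

\begin{proof}
The point $s=e\cdot t=(e,\bar et)$ lies in $S$, and its coordinates say that $ss^{-1}=e$ and $\bar s=\bar et$. So $Se=Ss^{-1}$, and two applications of~\eqref{eq:extends} give
\[
Se\cdot t=(Se\cdot\bar e)\cdot t=Ss^{-1}\cdot\bar s=Ss^{-1}s=Ss.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
We first check the conditions on the triple. The family $\X$ contains $\Y$, because $Se\cdot\bar e=Se$. It is invariant under $T$, because $(Se\cdot t)\cdot u=Se\cdot tu$ whenever the left side is defined. So $T$ acts on the poset $\X$, and (Q1) is inherited from Example~\ref{ex:subsets}. Condition (Q3) holds since $(Se\cdot t)\cdot t^{-1}=Se$.

The family $\Y$ is closed under intersection, and $e\mapsto Se$ is a semilattice isomorphism $E\to\Y$. A member of $\X$ that lies below a member of $\Y$ is contained in $S$, so $\Y$ is an order ideal by Lemma~\ref{lem:key}. The homomorphism $\eps(Se)=\bar e$ maps $\Y$ onto $E(T)$, since an idempotent $\bar s$ equals $\overline{ss^{-1}}$. Thus~\eqref{eq:domain} is (Q2$^+$). By Lemma~\ref{lem:strict}, (Q2) holds and
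\[
Q(T,\Y,\X)=\set{(Se,t)}{e\in E,\ t\in T,\ \bar e=tt^{-1},\ Se\cdot t\in\Y}.
\]

Now define $\psi\colon S\to Q(T,\Y,\X)$ by
\[
(s)\psi=(Sss^{-1},\bar s)=(Ss^{-1},\bar s).
\]
This pair belongs to $Q(T,\Y,\X)$, since $Ss^{-1}\cdot\bar s=Ss$ by~\eqref{eq:extends}. The map $\psi$ is injective by Lemma~\ref{lem:inj}. It is surjective because, for $(Se,t)\in Q(T,\Y,\X)$, Lemma~\ref{lem:key} supplies $s\in S$ with $ss^{-1}=e$ and $\bar s=\bar et=t$. Finally, for $a,b\in S$, the first coordinate of $(a)\psi\,(b)\psi$ is, by~\eqref{eq:product} and~\eqref{eq:extends},
\[
(Sa\cap Sb^{-1})\cdot\bar a^{-1}=(Sbb^{-1}a^{-1}a)\cdot\bar a^{-1}=Sbb^{-1}a^{-1}=S(ab)^{-1}.
\]
The second coordinate is $\overline{ab}$. Hence $(a)\psi\,(b)\psi=(ab)\psi$, and $\psi$ is an isomorphism.
\end{proof}

\begin{rem}
The same triple gives O'Carroll's form of the theorem \cite[Theorem 4]{OC77}, in terms of fully strict $L$-triples. That form asks in addition that the projection $Q(T,\Y,\X)\to T$ be surjective, that each $\dom t$ be non-empty, and that $\X$ be directed downwards. The first two properties follow from $(Ss^{-1},\bar s)\in Q(T,\Y,\X)$. For the third, any member $Se\cdot\bar s$ of $\X$ contains $(Sess^{-1})\cdot\bar s=Ses$, which belongs to the semilattice $\Y$.

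If $S$ is $E$-unitary and $\rho$ is its minimum group congruence, then every $\dom t$ is $\X$. So $Q(T,\Y,\X)=\set{(y,t)\in\Y\times T}{y\cdot t\in\Y}$, and we obtain the $P$-theorem.
\end{rem}

\section{Counting idempotents}\label{sec:count}

In this section we reprove the cardinality bound of~\cite{ELM}. The proof there uses an induction on height for finite semigroups and a different argument for infinite ones. We show directly that a variant of the map used there in the finite case is always injective.

\begin{theorem}
If an $E$-disjunctive inverse semigroup $S$ has exactly $\kappa$ non-idempotents, then $|S|\leq 2^\kappa+\kappa$.
\end{theorem}

\begin{proof}
For $e\in E(S)$, let $N(e)=\set{s\in S\setminus E(S)}{es=s}$. It suffices to show that $N(e)=N(f)$ implies $e=f$. Suppose that $N(e)=N(f)$, and let $a,b\in S^1$ satisfy $aeb\notin E(S)$. Put $g=(a^{-1}a)e(bb^{-1})\in E(S)$. Then
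\[
aeb=agb=(ga^{-1})^{-1}(gb),
\]
so one of $ga^{-1}$ and $gb$ is a non-idempotent $s$. In either case $ss^{-1}=g$ and $s\in N(e)=N(f)$, whence $fg=g$. Thus $aeb=agb\leq afb$. Every element below an idempotent is idempotent, so $afb\notin E(S)$. By symmetry, the syntactic congruence relates $e$ and $f$. This congruence is idempotent-pure, and so $e=f$.
\end{proof}

\end{document}
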